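\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,lmodern}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The range of homotopy invariance]{The range of homotopy invariance for classifying spaces of algebras over a prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which inputs and outputs the generators of a cofibrant colored dg prop may be allowed to have if its classifying space of algebras is to be a homotopy invariant. Outside this range, invariance fails in characteristic zero. Inside it, we prove invariance over every commutative ring, and we show that the localized category of strict algebras is the $\infty$-category of homotopy coherent algebras assembled from the cells of the prop. For simplicial modules the same results hold for all cofibrant props, which proves a conjecture of Yalin.

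\textit{AMS}: 18M85; 18N40; 18N60; 55U10.
\end{abstract}
\maketitle

\section*{Introduction}

A prop describes a type of algebraic structure by complexes $P(m,n)$ of operations with $m$ inputs and $n$ outputs. Operads suffice when $n=1$, but Lie bialgebras, Hopf algebras and Frobenius algebras require the general notion. Categories of such algebras usually have no free objects and no model structure. Their homotopy theory is therefore studied through two constructions of Dwyer and Kan \cite{DK}: the localization at the weak equivalences, and the classifying space $\N w(-)$, which is the nerve of the subcategory of weak equivalences. One first replaces $P$ by a cofibrant resolution, and one needs to know whether the result depends on this choice.

Fresse \cite{Fre} set up the homotopy theory of props, and Johnson and Yau \cite{JY} treated colored props. The main theorem of Yalin's paper \cite{Y1} states that, over a field, a weak equivalence of cofibrant dg props induces a weak equivalence of classifying spaces. It is stated for all props in characteristic zero, and for props with non-empty inputs or non-empty outputs in any characteristic. A version for simplicial modules is conjectured in \cite[Remark 0.2]{Y1}. Yalin extended the statement to localizations in \cite{Y2}. In \cite{Y3} he identified the homotopy fibers of the forgetful map of classifying spaces with mapping spaces of props, following Rezk's theorem for operads \cite{Rez}. More recently, Hoffbeck, Leray and Vallette \cite{HLV} described the homotopy category of algebras over the cobar construction of a reduced coproperad in characteristic zero. Petersen, Roca i Lucio and Yalin \cite{PRY} rectified homotopy coherent coalgebras over a cofibrant operad over a field, and they expect a similar result over any ring.

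The characteristic zero statement needs a correction. Let $Q$ be freely generated by two operations $\eta\in Q(0,1)$ and $\varepsilon\in Q(1,0)$ of degree $0$, together with their differentials. The map from the initial prop $I$ to $Q$ is an acyclic cofibration. A $Q$-algebra is a complex $X$ with an element $\eta\in X_0$ and a linear form $\varepsilon$ on $X_0$. The scalar $\varepsilon(\eta)$ is preserved by all morphisms, and it takes every value on acyclic complexes. Hence $\N wCh^Q\to\N wCh^I$ is not injective on components. This contradicts \cite[Theorem 0.1]{Y1}, \cite[Theorem 1.1]{Y2} and \cite[Theorem 0.1]{Y3} in the generality in which they are stated (we refer to the arXiv versions). The proof of \cite[Lemma 2.8]{Y1} uses a map $Z^{\otimes n}\to\K\oplus\K$ which is surjective only for $n>0$.

Our aim is to find the exact range of validity, and to describe the homotopy theory of algebras in that range. Fix a commutative ring $R$ and a set of colors $C$ of any cardinality. A \emph{profile} is a pair $(v;w)$ of words in $C$, the inputs and the outputs. A \emph{polarization} gives each color a \emph{level} in a finite set $\{1,\dots,r\}$, and each level a \emph{type}, either \emph{in} or \emph{out}. The level of a non-empty profile is the largest level of its colors. A profile of level $k$ is \emph{admissible} in the following two cases:
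\begin{itemize}
\item $k$ is of type in and some input has level $k$;
\item $k$ is of type out and some output has level $k$.
\end{itemize}
The empty profile is not admissible. A dg prop $P$ is \emph{polarized} if, for some polarization, $P(\emptyset;\emptyset)=R$ and $P$ vanishes in all other non-admissible profiles.

With one color, this means that $P$ has non-empty inputs or non-empty outputs. With several colors, units and counits can coexist. For a unital algebra acting on a counital coalgebra, for instance, give the algebra level $1$, of type out, and the coalgebra level $2$, of type in.

We write $(\E^c)^P$ for the category of $P$-algebras whose underlying objects are cofibrant in $\E$, and $L(P)$ for its $\infty$-categorical localization at the weak equivalences.

\begin{thm}\label{A}
Let $\varphi:P\to Q$ be a weak equivalence of cofibrant $C$-colored props. Assume one of the following.
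\begin{enumerate}
\item[(a)] $P$ and $Q$ are polarized dg props over $R$, and $\E$ is any symmetric monoidal model category over $Ch_R$.
\item[(b)] $P$ and $Q$ are arbitrary props in simplicial $R$-modules, and $\E=sMod_R$.
\end{enumerate}
Then $\varphi^*$ induces a weak equivalence $\N w(\E^c)^Q\to\N w(\E^c)^P$ and an equivalence $L(Q)\to L(P)$.
\end{thm}

Part (b) is Yalin's conjecture. The second theorem computes $L(P)$. Let $\E_\infty$ be the $\infty$-category presented by $\E$, so that $L(I)=\E_\infty^C$. Let $X^v$ be the tensor product of the objects $X_c$ along the word $v$.

\begin{thm}\label{B}
Consider either the cofibrant dg props with a given polarization, with $\E=Ch_R$, or all cofibrant props in simplicial $R$-modules, with $\E=sMod_R$.
\begin{enumerate}
\item The functor $L(P)\to\E_\infty^C$ is conservative. Its fiber over a cofibrant $X$ is the mapping space $\Map(P,End_X)$.
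\item The functor $P\mapsto L(P)$ sends homotopy colimits of props to limits of $\infty$-categories over $\E_\infty^C$.
\item If $P$ is free on a cofibrant object $V$ placed in the profile $(v;w)$, then $L(P)$ is the $\infty$-category $\Ins(V)$ of pairs $(X,\ V\otimes X^v\to X^w)$ in $\E_\infty$.
\end{enumerate}
In the dg case, $\E$ may be any cofibrantly generated symmetric monoidal model category over $Ch_R$ with cofibrant unit in which all objects are fibrant.
\end{thm}

Thus attaching a cell $V\to V'$ to $P$ replaces $L(P)$ by $L(P)\times_{\Ins(V)}\Ins(V')$. In this sense, strict algebras and strict morphisms model homotopy coherent algebras and their coherent morphisms.

The third theorem shows that the hypothesis is optimal. A dg prop is \emph{generated in} a set of profiles $S$ if it is a cell complex whose cells have their profiles in $S$.

\begin{thm}\label{C}
Let $\K$ be a field of characteristic zero and $S$ a set of profiles. The following are equivalent.
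\begin{enumerate}
\item[(a)] There is a polarization for which all profiles of $S$ are admissible.
\item[(b)] Every weak equivalence between props generated in $S$ induces a weak equivalence of the classifying spaces of algebras in $Ch_\K$.
\item[(c)] For every prop $P$ generated in $S$ and every $X$, the homotopy fiber of $\N wCh_\K^P\to\N wCh_\K^I$ over $X$ is weakly equivalent to $\Map(P,End_X)$.
\end{enumerate}
\end{thm}

The failure is not confined to artificial resolutions. The conclusion of (c) is false for \emph{every} cofibrant resolution of the prop of two-dimensional topological field theories (Example \ref{frob}). For such props, Theorem \ref{fib} provides a corrected classifying space, which is homotopy invariant and has the expected fibers.

Several of our tools are borrowed. The conversion of homotopies into zigzags by endomorphism props of diagrams is due to Fresse \cite[Section 8]{Fre}, and the idea of making it functorial to Yalin \cite{Y1}. Lemma \ref{rezk} is the argument of \cite{Rez} and \cite{Y3}. The cell-by-cell form of Theorem \ref{B} follows \cite{PRY}.

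\medskip
\textit{Organization}: Section 1 fixes the setting. Section 2 proves Theorem \ref{A} by an induction on the levels. Section 3 proves Theorem \ref{B}, and Section 4 proves Theorem \ref{C}.

\section{Recollections and preliminary results}

\subsection{Colored props and their algebras}

The base category $\mathcal C$ is either $Ch_R$, the unbounded complexes with the projective model structure, or $sMod_R$. In both cases surjections are fibrations, and the acyclic fibrations are the surjections with acyclic kernel. Symmetric monoidal model categories $\E$ over $\mathcal C$ are defined as in \cite[Section 1.1]{Y1}. They have an external tensor product and a hom bifunctor $Hom$ with values in $\mathcal C$, and both tensor products satisfy the pushout-product axiom. Such a category is additive.

A $C$-colored prop is a strict symmetric monoidal $\mathcal C$-category whose monoid of objects is free on $C$. Equivalently, it is an algebra over the colored operad whose colors are the profiles and whose operations are the directed acyclic graphs, not necessarily connected, with ordered vertices, ports and legs \cite{YJ}. A diagram $\sigma:J\to\E^C$ has an endomorphism prop
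\[
End_\sigma(v;w)=\int_{j\in J}Hom(\sigma(j)^v,\sigma(j)^w).
\]
The morphisms $P\to End_\sigma$ are the lifts of $\sigma$ to a diagram of $P$-algebras. We set
\[
\N_n(P)=\N w\Fun([n],(\E^c)^P).
\]
The complete Segal space associated to $\N_\bullet(P)$ is $[n]\mapsto\Map([n],L(P))$ \cite[Theorem 3.8]{MG}.

\subsection{Polarized props}

Fix a polarization.

\begin{lem}\label{graph}
Let $\Gamma$ be a non-empty directed acyclic graph, with colored edges, whose vertices all have admissible profiles. Then the profile of $\Gamma$ is admissible, and its level is the largest level of an edge of $\Gamma$.
\end{lem}

\begin{proof}
The graph has an edge, since admissible profiles are non-empty. Let $k$ be the largest level of an edge, and suppose that $k$ is of type in. If an edge of level $k$ leaves a vertex, this vertex has level $k$, and so has an input of level $k$. Repeating this step, we reach an input leg of level $k$. The other type is symmetric.
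\end{proof}

We draw three consequences. First, every dg prop $A$ has a \emph{polarized part}, equal to $A$ in the admissible profiles, to $R$ in the empty profile, and to $0$ elsewhere. Every morphism from a polarized prop to $A$ factors uniquely through it.

Second, the profiles of level $>k$ form an ideal in a polarized prop $A$. We write $\tau_kA$ for the quotient. Then $\tau_rA=A$, and $\tau_0A$ is the terminal polarized prop.

Third, every connected component of a graph as in the lemma has a leg. Such a graph therefore has no non-trivial automorphism fixing the legs and the orders of the ports. So polarized props are the algebras over a colored operad in sets on which the symmetric groups act freely.

\subsection{The semi-model categories of props}\label{model}

We use three frameworks:
\begin{enumerate}
\item[(A)] the dg props over $R$ with a given polarization;
\item[(B)] all props in $sMod_R$;
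\item[(C)] all dg props over $R$, when $\mathbb Q\subset R$.
\end{enumerate}
Weak equivalences and fibrations are defined profile by profile. They give cofibrantly generated model categories in frameworks (B) and (C), by \cite[Theorem 5.5]{Fre} for one color and \cite[Section 7]{PS} in general. In framework (A) they give a cofibrantly generated semi-model category, because the algebras over any $\Sigma$-cofibrant colored operad form one \cite[Theorem 6.3.1]{WY}. A polarized prop is cofibrant in (A) if and only if it has the lifting property against all acyclic fibrations of dg props; this follows by taking polarized parts. \emph{In framework (A), we tacitly replace every endomorphism prop by its polarized part.}

For a cofibrant prop $P$, choose functorially a cosimplicial resolution $P^\bullet$ with $P^0=P$, and set $\Map(P,A)=Mor(P^\bullet,A)$. All props are fibrant, so the following standard facts apply (see \cite[Chapter 16]{Hir}, and \cite{Spi} for semi-model categories).
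\begin{itemize}
\item The functor $\Map(P,-)$ preserves limits, fibrations and weak equivalences, and takes its values in Kan complexes.
\item The functor $\Map(-,A)$ preserves weak equivalences of cofibrant props, and sends homotopy colimits to homotopy limits.
\item A weak equivalence of cofibrant props has a homotopy inverse.
\end{itemize}
Here two morphisms are homotopic if they lie in the same component of the mapping space. Endomorphism props of large diagrams are formed in a larger universe, which does not affect lifting properties.

\section{Homotopy invariance of the classifying space}

\subsection{Statement of the key result and outline of the proof}

We work in framework (A) with any $\E$, or in framework (B) with $\E=sMod_R$. To treat both at once, we make the following convention in (B): $r=1$, every color and every profile has level $1$, this level is of type out, $\tau_1A=A$, and $\tau_0A$ is the terminal prop.

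Let $\mathcal A$ be a category and let $\mathcal K=\Fun(\mathcal A,\E)$, with the pointwise tensor product. A $P$-algebra in $\mathcal K$ is a functor from $\mathcal A$ to $P$-algebras in $\E$.

\begin{prop}\label{key}
Let $P$ be cofibrant, let $X\in\mathcal K^C$ be pointwise cofibrant, and let $\alpha,\beta:P\to End_X$ be homotopic. Then $(X,\alpha)$ and $(X,\beta)$ are connected by a finite zigzag of pointwise weak equivalences of pointwise cofibrant $P$-algebras in $\mathcal K$.
\end{prop}

Say that $\alpha$ and $\beta$ are \emph{$k$-homotopic} if they lie in the same component of a fiber of
\[
\Map(P,End_X)\to\Map(P,\tau_kEnd_X).
\]
Thus $0$-homotopic means homotopic, and $r$-homotopic means equal. We will pass from $k-1$ to $k$ by enlarging only the objects of level $k$. We use a path object if $k$ is of type out, and a cylinder object if $k$ is of type in.

\subsection{The path object $X\oplus K(X)$}

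For $X\in\mathcal K$, we define a contractible object $K(X)$ and a map $e:K(X)\to X$.

In the dg case, let $D$ be the complex $R\xrightarrow{=}R$ in degrees $0$ and $-1$. Put $K(X)=D\otimes X$, and let $e$ be induced by the projection $D\to R$ onto degree $0$.

In the simplicial case we use the normalization functor $N$, which is an equivalence preserving homotopies. Let $NK(X)$ be the direct sum over $j>0$ of the complexes $N_jX\xrightarrow{=}N_jX$ in degrees $j$ and $j-1$. Let $e$ be the identity in degree $j$ on the $j$-th summand. Then $N_je$ is a split epimorphism for $j>0$.

In both cases, $K(X)$ is pointwise cofibrant and weakly trivial when $X$ is pointwise cofibrant.

Now fix a level $k$ and $X\in\mathcal K^C$. Put $Z_c=X_c\oplus K(X_c)$ if $c$ has level $k$, and $Z_c=X_c$ otherwise. Let $s:X\to Z$ be the inclusion. Let $d_0,d_1:Z\to X$ be $(1,0)$ and $(1,e)$ in the colors of level $k$, and the identity in the other colors. For each word $w$ we obtain
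\[
Z^w=X^w\oplus K_w,\qquad d_0^w=(1,0),\qquad d_1^w=(1,e_w),
\]
where $K_w$ is a finite sum of tensor products, each having a factor $K(X_c)$.

\begin{lem}\label{path}
Let $Y\in\mathcal K$.
\begin{enumerate}
\item The objects $Hom(Y,K_w)$ and $Hom(K_w,Y)$ are acyclic.
\item The map $Hom(Y,e_w)$ is a fibration if $w$ contains a color of level $k$. In framework (B) it is a fibration for every $w$, including the empty word.
\end{enumerate}
\end{lem}

\begin{proof}
The object $K_w$ is contractible, which gives (1).

In the dg case, $K_w$ has a summand $D\otimes X^w$ on which $e_w$ is the projection. So $Hom(Y,e_w)$ is surjective.

In the simplicial case, we first show that $N_je_w$ is a split epimorphism for $j>0$. Let $w=c_1\cdots c_n$. The Dold--Kan decomposition gives a natural isomorphism
\[
N_j(X^w)\cong\bigoplus N_{p_1}X_{c_1}\otimes\dots\otimes N_{p_n}X_{c_n},
\]
where the sum runs over the jointly injective families of surjections $[j]\to[p_i]$. For $j>0$, every summand has some $p_i>0$; if $n=0$, there is no summand. On such a summand, the section of $N_{p_i}e$ in the $i$-th factor gives a section of $N_je_w$.

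For a horn $\Lambda\subset\Delta^m$, the simplicial module $R[\Lambda]$ is a direct summand of $R[\Delta^m]$ with contractible complement. So the Kan condition for $Hom(Y,e_w)$ amounts to lifting through $e_w$ a map whose source is contractible. The normalization of such a source is a sum of complexes $M\xrightarrow{=}M$ in degrees $j$ and $j-1$, with $j>0$. A map out of such a complex is determined by an arbitrary map in degree $j$, and this map lifts.
\end{proof}

In the dg case, the construction and the lemma apply equally to $\mathcal K^{op}$, with $D$ replaced by its dual.

\subsection{The props $G$ and $G'$}

Suppose that $k$ is of type out. Put $A=End_X$ and $B=End_Z$. Let $A_0$, $A_1$ and $A_s$ be the endomorphism props of the arrows $d_0$, $d_1$ and $s$. These arrows are split, so the three props are subprops of $B$. They have projections $p_0$, $p_1$ and $p_s$ to $A$.

Write an element of $B(v;w)$ as a matrix with entries
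\[
a:X^v\to X^w,\quad b:K_v\to X^w,\quad f:X^v\to K_w,\quad g:K_v\to K_w.
\]
The three subprops and their projections are then given by
\begin{align*}
A_0&:\ b=0, & p_0&=a,\\
A_1&:\ b+e_wg=(a+e_wf)e_v, & p_1&=a+e_wf,\\
A_s&:\ f=0, & p_s&=a.
\end{align*}
The projections are surjective. The kernels of $p_0$ and $p_1$ are isomorphic to $Hom(Z^v,K_w)$, and the kernel of $p_s$ is $Hom(K_v,Z^w)$. So all three are acyclic fibrations.

Set $G=A_0\times_{\tau_kB}A_1$. Let $G'\subset G$ be the subprop of pairs $(\gamma_0,\gamma_1)$ with $\gamma_0,\gamma_1\in A_s$ and $p_s\gamma_0=p_s\gamma_1$.

\begin{lem}\label{GG}
The map $(p_0,p_1):G\to A\times_{\tau_{k-1}A}A$ is a fibration. The map $p_s:G'\to A$ is an acyclic fibration.
\end{lem}

\begin{proof}
In profiles of level $<k$, both maps are isomorphisms.

In profiles of level $>k$, the first map is $p_0\times p_1$. The second is the projection of $A(v;w)\oplus Hom(K_v,K_w)^{\oplus2}$ onto $A(v;w)$.

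In a profile of level $k$, Lemma \ref{path}(2) applies to $w$, since $k$ is of type out. The first map is a base change of
\[
(d_0^w,d_1^w)_*:Hom(Z^v,Z^w)\to Hom(Z^v,X^w)^{\oplus2}.
\]
This is isomorphic to the sum of an identity map and $Hom(Z^v,e_w)$, so it is a fibration. Finally, $G'(v;w)$ consists of the pairs $(a,g)$ with $e_wg=ae_v$. So the second map is a base change of $Hom(K_v,e_w)$, which is a fibration between acyclic objects.
\end{proof}

\begin{lem}\label{step}
Let $\alpha,\beta:P\to A$ be $(k-1)$-homotopic. There are $k$-homotopic structures $\gamma_0,\gamma_1:P\to B$ such that $d_0:(Z,\gamma_0)\to(X,\alpha)$ and $d_1:(Z,\gamma_1)\to(X,\beta)$ are morphisms of $P$-algebras.
\end{lem}

\begin{proof}
Lift $\alpha$ to $(\gamma_0',\gamma_1'):P\to G'$. The map
\[
A_s\to A\times_{\tau_kA}\tau_kA_s
\]
is an isomorphism in levels $\le k$ and is $p_s$ in higher levels, so it is an acyclic fibration. The structures $\gamma_0'$ and $\gamma_1'$ have the same image under it. They are therefore joined by a path in $\Map(P,A_s)$ whose image in $\Map(P,\tau_kA_s)$ is constant. Hence they are $k$-homotopic.

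The constant path at $\alpha$ and a $(k-1)$-homotopy from $\alpha$ to $\beta$ together form a path from $(\alpha,\alpha)$ to $(\alpha,\beta)$ in $\Map(P,A\times_{\tau_{k-1}A}A)$. By Lemma \ref{GG}, it lifts to a path in $\Map(P,G)$ starting at $(\gamma_0',\gamma_1')$. Let $(\gamma_0,\gamma_1)$ be its endpoint. By the definition of $G$, the maps $d_0$ and $d_1$ are morphisms as required.

The lifted path maps to a path in
\[
\Map(P,B)\times_{\Map(P,\tau_kB)}\Map(P,B).
\]
Since $\Map(P,B)\to\Map(P,\tau_kB)$ is a Kan fibration, the property that the two coordinates lie in the same component of a fiber is constant along such a path. So $\gamma_0$ and $\gamma_1$ are $k$-homotopic.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Proof of Proposition \ref{key}]
We show, by descending induction on $k$, that the conclusion holds for $k$-homotopic structures. The case $k=r$ is trivial. Let $\alpha$ and $\beta$ be $(k-1)$-homotopic.

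If $k$ is of type out, Lemma \ref{step} gives weak equivalences $(Z,\gamma_0)\to(X,\alpha)$ and $(Z,\gamma_1)\to(X,\beta)$. The induction hypothesis connects $(Z,\gamma_0)$ to $(Z,\gamma_1)$.

If $k$ is of type in, we are in the dg case. Apply Lemma \ref{step} to $P^{op}$ and $\mathcal K^{op}$, for which the types are exchanged. It gives weak equivalences $(X,\alpha)\to(Z,\gamma_0)$ and $(X,\beta)\to(Z,\gamma_1)$, and we conclude in the same way.
\end{proof}

The next statement contains Theorem \ref{A}.

\begin{thm}\label{inv}
Under the hypotheses of Theorem \ref{A}, the map $\N_n(Q)\to\N_n(P)$ is a weak equivalence for every $n$.
\end{thm}

\begin{proof}
In case (a), suppose first that $P$ and $Q$ have the same polarization. Let $\psi$ be a homotopy inverse of $\varphi$. Take $\mathcal A=(\E^c)^P$, let $X\in\mathcal K^C$ be the forgetful functor, and let $\rho:P\to End_X$ be its tautological structure. The structures $\rho$ and $\rho\psi\varphi$ are homotopic. By Proposition \ref{key}, the endofunctors $id$ and $\varphi^*\psi^*$ of $(\E^c)^P$ are connected by a finite zigzag of natural weak equivalences. The intermediate functors preserve weak equivalences, by two-out-of-three. The same holds for $id$ and $\psi^*\varphi^*$ on $(\E^c)^Q$. These zigzags induce homotopies on each $\N_n$. This argument also proves case (b).

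If the polarizations differ, let $P_0\subset P$ be the subprop supported on the empty profile and the profiles admissible for both. The inclusion is a weak equivalence, because $Q$ vanishes in the profiles that we removed. The small object argument gives a resolution $P'\to P_0$ whose cells are admissible for both polarizations. By Lemma \ref{graph}, the prop $P'$ is polarized for both. The previous case applies to $P'\to P$ and to $P'\to Q$.
\end{proof}

\section{The homotopy theory of algebras}

In this section $\E$ is cofibrantly generated, its unit is cofibrant, and all its objects are fibrant.

\subsection{A fiber sequence for all cofibrant props}

\begin{thm}\label{fib}
In any of the frameworks (A), (B), (C), let $P$ be cofibrant. Let $X=(X_0\to\dots\to X_n)$ be a chain of cofibrations between cofibrant objects of $\E^C$. Then
\[
\Map(P,End_X)\to\diag\N_n(P^\bullet)\to\N_n(I)
\]
is a homotopy fiber sequence over $X$. In particular, $\diag\N_n(P^\bullet)$ is invariant under weak equivalences of cofibrant props.
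\end{thm}

The last assertion follows from the first, because every component of $\N_n(I)$ contains such a chain. The proof will apply to any cosimplicial resolution $P^\bullet$.

We give the categories $\E^{[k]\times[n]}$ the projective model structure and the pointwise tensor product. On $[k]\times[n]$, the terminal functor to sets is representable, and so is a product of two representable functors. Checking on generating cofibrations, we see that $\E^{[k]\times[n]}$ is a symmetric monoidal model category over $\mathcal C$ with cofibrant unit.

Let $\mathcal M=(\E^{[n]})^C$. Let $\W\subset\mathcal M$ consist of the pointwise cofibrant objects and the weak equivalences. Let $\W'\subset\W$ consist of the cofibrant objects and the acyclic cofibrations. Then $\N\W=\N_n(I)$, and $\N_n(P^\bullet)$ is the bisimplicial set
\[
\B_{k,l}=\coprod_{\sigma\in\N_k\W}Mor(P^l,End_\sigma),
\]
where $\N_k\W$ denotes the set of $k$-simplices of $\N\W$. Let $\B'\subset\B$ be the part lying over $\N\W'$.

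\subsection{Acyclic cofibrations}

\begin{lem}\label{rezk}
The homotopy fiber of $\diag\B'\to\N\W'$ over $X$ is $\Map(P,End_X)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a $k$-simplex of $\N\W'$. The map $End_\sigma\to End_{\sigma(0)}$ is, in each profile, a composite of base changes of the maps
\[
Hom(\sigma(j)^v,\sigma(j)^w)\to Hom(\sigma(j-1)^v,\sigma(j)^w).
\]
These are acyclic fibrations, since $\sigma(j-1)^v\to\sigma(j)^v$ is an acyclic cofibration. For an edge $Y\to Y'$ of $\N\W'$, both $End_Y(v;w)$ and $End_{Y'}(v;w)$ map to $Hom(Y^v,Y'^w)$ by weak equivalences. So $End_{Y\to Y'}\to End_{Y'}$ is a weak equivalence as well.

By two-out-of-three, every simplicial operator induces a weak equivalence on the props $End_\sigma$, hence on the spaces $\Map(P,End_\sigma)$. So $\B'\to\N\W'$ is a map of simplicial spaces for which every simplicial operator gives a homotopy cartesian square. For such a map, the homotopy fibers of the realization are those of degree zero \cite[Proposition 1.6]{Seg}.
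\end{proof}

\subsection{Arbitrary weak equivalences}

Let $\mathcal R$ be the category whose objects are the acyclic fibrations $Y'\to Y$ with $Y'\in\W'$ and $Y\in\W$. Its morphisms are the commutative squares with one side in $\W'$ and the other in $\W$. The target defines a functor $\mathcal R\to\W$.

\begin{lem}\label{contr}
Every base change of $\N\mathcal R\to\N\W$ is a weak equivalence.
\end{lem}

\begin{proof}
By induction on skeleta, it suffices to show that $\mathcal R_\sigma=\mathcal R\times_\W[k]$ is weakly contractible for every $\sigma:[k]\to\W$. Choose a cofibrant resolution $Y\to\sigma(k)$ which is an acyclic fibration. It is an object of $\mathcal R_\sigma$.

Every element of a homotopy set of $\N\mathcal R_\sigma$ is represented by a map from an iterated subdivision of a sphere. So it suffices to connect any functor $F:J\to\mathcal R_\sigma$, where $J$ is a finite poset, to the constant functor at $Y$ by natural transformations.

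Let $F':J\to\W'$ be the source of $F$. In the projective model structure on $\mathcal M^J$, factor the map to the constant diagram as a cofibration followed by an acyclic fibration:
\[
F'\oplus Y\rightarrowtail H\twoheadrightarrow\sigma(k).
\]
Restriction to a chain in $J$ preserves projective cofibrations, because it sends a representable functor to a representable or empty one. Hence $F'(a)\to H(a)$ and $Y\to H(a)$ are cofibrations. For $a\le b$, the map $H(a)\to H(b)$ is the composite of the two cofibrations
\[
H(a)\to H(a)\amalg_{F'(a)\oplus Y}(F'(b)\oplus Y)\to H(b).
\]
All these objects map to $\sigma(k)$ by weak equivalences, so these cofibrations are acyclic. Thus $H$ is a functor $J\to\mathcal R_\sigma$, and we have natural transformations $F\to H\leftarrow Y$.
\end{proof}

\begin{lem}\label{comp}
The inclusion $\iota:\B'\to\B$ is a weak equivalence on diagonals.
\end{lem}

\begin{proof}
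Define
\[
\B''_{k,l}=\coprod_{(\sigma'\to\sigma)\in\N_k\mathcal R}Mor(P^l,End_{\sigma'\to\sigma}).
\]
There are a source map $u:\B''\to\B'$, a target map $t:\B''\to\B$, and a map $i:\B'\to\B''$ given by identity arrows. They satisfy $ui=id$ and $ti=\iota$. For each $l$, the natural transformation from source to target gives a homotopy $\iota u\simeq t$, and these homotopies are compatible as $l$ varies. If $t$ is a weak equivalence, then $ut^{-1}$ is a two-sided inverse of $\iota$ in the homotopy category. So it suffices to treat $t$.

The map $End_{\sigma'\to\sigma}\to End_\sigma$ is, in each profile, a base change of
\[
Hom(\sigma'^v,\sigma'^w)\to Hom(\sigma'^v,\sigma^w).
\]
The diagram $\sigma'^v$ is cofibrant in $\E^{[k]\times[n]}$. At each point, $\sigma'\to\sigma$ is an acyclic fibration between cofibrant objects, so it has a section. Hence $\sigma'^w\to\sigma^w$ is pointwise a weak equivalence and a split epimorphism. A split epimorphism in $\E$ is a fibration, since $\E$ is additive and all objects are fibrant. It follows that $End_{\sigma'\to\sigma}\to End_\sigma$ is an acyclic fibration.

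So $\B''\to\B\times_{\N\W}\N\mathcal R$ is a weak equivalence for each fixed $k$. The projection $\B\times_{\N\W}\N\mathcal R\to\B$ is a weak equivalence for each fixed $l$, by Lemma \ref{contr}. Their composite is $t$.
\end{proof}

For the constant resolution of $I$, Lemma \ref{comp} says that $\N\W'\to\N\W$ is a weak equivalence. Theorem \ref{fib} now follows from Lemmas \ref{rezk} and \ref{comp}.

\subsection{Proof of Theorem \ref{B}}

By Theorem \ref{inv}, the simplicial space $l\mapsto\N_n(P^l)$ is homotopically constant. So for every chain $X$ as in Theorem \ref{fib},
\begin{equation}\tag{$*$}
\text{the homotopy fiber of }\N_n(P)\to\N_n(I)\text{ over }X\text{ is }\Map(P,End_X).
\end{equation}
This identification is natural in $P$ and compatible with the simplicial operators of $[n]$.

We claim that $\N_\bullet(P)$ is a complete Segal space, up to levelwise weak equivalence. For $P=I$ this holds by \cite{BK}, since $\E^C$ is a model category and cofibrant replacement does not change the homotopy type of $\N_n(I)$. For general $P$, we have
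\[
End_X=End_{X_0\to X_1}\times_{End_{X_1}}\dots\times_{End_{X_{n-1}}}End_{X_{n-1}\to X_n}.
\]
Each map $End_{X_j\to X_{j+1}}\to End_{X_j}$ is a fibration, because $X_j^v\to X_{j+1}^v$ is a cofibration. So $\Map(P,-)$ takes this product to a homotopy fiber product. By $(*)$, the Segal maps of $\N_\bullet(P)$ are weak equivalences.

Let $\N_1(P)^w$ be the union of the components of $\N_1(P)$ lying over equivalences of $\N_\bullet(I)$. The degeneracy $\N_0(P)\to\N_1(P)^w$ covers the weak equivalence $\N_0(I)\to\N_1(I)^w$. It is a weak equivalence on homotopy fibers, since $End_{id_Y}=End_Y$. So it is a weak equivalence, and every point of $\N_1(P)^w$ is an equivalence. Conversely, every equivalence lies in $\N_1(P)^w$. This proves completeness, and also shows that $L(P)\to L(I)$ is conservative.

We conclude that $\N_n(P)\simeq\Map([n],L(P))$. Assertion (1) is now the case $n=0$ of $(*)$.

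A limit of $\infty$-categories over $L(I)$ can be tested on the spaces $\Map([n],-)$, and there on the fibers over $\N_n(I)$. By $(*)$, assertion (2) reduces to the fact that $\Map(-,End_X)$ sends homotopy colimits to homotopy limits.

For (3), the $\infty$-category $\Ins(V)$ is by definition the pullback of $\Fun([1],\E_\infty)\to\E_\infty\times\E_\infty$ along $Y\mapsto(V\otimes Y^v,Y^w)$. Let $F(V)$ be the free prop. An $F(V)$-algebra is an object $Y$ with a map $V\otimes Y^v\to Y^w$. This gives a functor $L(F(V))\to\Ins(V)$, natural in $V$.

Choose a cosimplicial resolution $V^\bullet$ of $V$. Then $F(V^\bullet)$ is a cosimplicial resolution of $F(V)$. The simplicial objects $L(F(V^\bullet))$ and $\Ins(V^\bullet)$ are homotopically constant, so it suffices to show that
\[
\diag\N_n(F(V^\bullet))\to\operatorname{hocolim}_l\Map([n],\Ins(V^l))
\]
is a weak equivalence. By Theorem \ref{fib}, the induced map of homotopy fibers over $X$ is the canonical map
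\[
Mor_{\E^{[n]}}(V^\bullet\otimes X^v,X^w)\to\Map_{\Fun([n],\E_\infty)}(V\otimes X^v,X^w).
\]
Now $V^\bullet\otimes X^v$ is a cosimplicial resolution, $X^w$ is fibrant, and $\E^{[n]}$ presents $\Fun([n],\E_\infty)$ \cite[Theorem 7.9.8]{Cis}. So this map is a weak equivalence \cite{DK}. \qed

\section{Necessity of the polarization}

We now work over a field $\K$ of characteristic zero, in framework (C).

\subsection{Iterated subquotients}

For algebras over a dg prop, write $Y\Rightarrow Y'$ if $Y'$ is isomorphic to a subalgebra or to a quotient algebra of $Y$. Call $Y$ \emph{reducible} if a finite chain of such steps leads from $Y$ to an algebra whose underlying complexes are zero.

\begin{lem}\label{red}
If $Y\to Y'$ is a morphism of algebras, then $Y$ is reducible if and only if $Y'$ is.
\end{lem}

\begin{proof}
We use the usual diamond argument. If $Y\Rightarrow Y_1$ and $Y\Rightarrow Y_2$, there is an algebra $Y_3$ with $Y_1\Rightarrow Y_3$ and $Y_2\Rightarrow Y_3$.
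\begin{itemize}
\item For two subalgebras, take their intersection. It is a subalgebra because $(Y_1\cap Y_2)^w=Y_1^w\cap Y_2^w$ over a field.
\item For two quotients, divide by the sum of the two kernels. The operations descend because the kernel of $Y^w\to Y_3^w$ is the sum of the kernels of $Y^w\to Y_1^w$ and $Y^w\to Y_2^w$.
\item For a subalgebra and a quotient, take the image of the first in the second.
\end{itemize}
By induction on the length of a chain, if $Y\Rightarrow Y_1$ and $Y$ is reducible, then so is $Y_1$. The converse is clear. Finally, every morphism is a surjection onto a subalgebra.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Assume (a). By Lemma \ref{graph}, the props generated in $S$ are polarized. So (b) follows from Theorem \ref{A}. Assertion (c) follows from $(*)$, since a cosimplicial resolution in framework (A) is also one in framework (C).

Assume that (a) fails. Let $Q$ be the free prop on countably many pairs of generators $(x,dx)$ in each degree and in each profile of $S$. It is generated in $S$, and $I\to Q$ is an acyclic cofibration. A $Q$-algebra is a family of complexes with an arbitrary homogeneous linear map $X^v\to X^w$, of the prescribed degree, for each generator $x$.

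We will find two $Q$-algebras with acyclic underlying complexes which are not connected by any zigzag of morphisms. This contradicts (b) for the map $I\to Q$. It also contradicts (c), because $\Map(Q,End_0)$ is contractible.

If $S$ contains the empty profile, a generator of degree $0$ in this profile acts by a scalar, which morphisms preserve. Take the zero complexes with two different scalars. From now on, suppose that $S$ does not contain the empty profile.

For $U\subset C$, let $S_U$ be the set of profiles of $S$ with all their colors in $U$. Call $T\subset U$ \emph{in-closed} if every profile of $S_U$ with an output in $T$ has an input in $T$. Define \emph{out-closed} subsets symmetrically. Both classes are stable under unions, so they have largest members $T^{in}(U)$ and $T^{out}(U)$. Put
\[
U_0=C,\qquad U_{j+1}=U_j\setminus\bigl(T^{in}(U_j)\cup T^{out}(U_j)\bigr).
\]

Suppose that some $U_j$ is empty. Take as levels, from the highest down, the sets
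\[
T^{in}(U_0),\quad T^{out}(U_0)\setminus T^{in}(U_0),\quad T^{in}(U_1),\quad T^{out}(U_1)\setminus T^{in}(U_1),\quad\dots
\]
with types alternately in and out. A profile of $S$ whose level is one of the two sets attached to $U_i$ belongs to $S_{U_i}$, and is admissible by the definition of closed subsets. This contradicts the failure of (a). So every $U_j$ is non-empty.

Let every $X_c$ be the same non-zero, finite-dimensional, acyclic complex. Choose the operations so that they span $Hom(X^v,X^w)$ for each $(v;w)\in S$. We claim that if $Y$ is obtained from $X$ in $j$ steps $\Rightarrow$, then $Y$ agrees with $X$ in the colors of $U_j$ and in the operations with profiles in $S_{U_j}$. This is clear for $j=0$. Assume it for $j$.

Let $Y'\subset Y$ be a subalgebra, and let $T=\{c\in U_j:Y'_c\ne Y_c\}$. If $(v;w)\in S_{U_j}$ has no input in $T$, then $Y'^v=Y^v\neq0$. Every linear map $Y^v\to Y^w$ then takes its values in $Y'^w$. So $Y'^w=Y^w$, and no output lies in $T$. Thus $T$ is in-closed.

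Let $Y\to Y'$ be a quotient, and let $T$ be the set of colors of $U_j$ in which it has a kernel. If $(v;w)\in S_{U_j}$ has no output in $T$, then $Y^w\cong Y'^w\ne0$. Every linear map $Y^v\to Y^w$ then vanishes on the kernel of $Y^v\to Y'^v$. So this kernel is zero, and no input lies in $T$. Thus $T$ is out-closed.

In both cases $T$ is disjoint from $U_{j+1}$, which proves the claim. As no $U_j$ is empty, $X$ is not reducible. By Lemma \ref{red}, it is not connected to the zero algebra. \qed

\begin{example}\label{frob}
Let $Frob$ be the prop of unital and counital commutative Frobenius algebras, and let $P\to Frob$ be any cofibrant resolution. This map is surjective, since $Frob$ has zero differential.

Let $X$ be the exterior algebra on $\theta$ of degree $1$ and $\xi$ of degree $-1$, with $d\theta=1$ and $d\xi=0$. Let the counit be the coefficient of $\theta\xi$. Then $X$ is an acyclic dg Frobenius algebra, hence a $P$-algebra. Its copairing is non-degenerate, so it has no proper subalgebra. Its pairing is non-degenerate, so it has no proper quotient. By Lemma \ref{red}, it is not connected to $0$. The homotopy fiber of $\N wCh_\K^P\to\N wCh_\K$ over $0$ is therefore disconnected.

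On the other hand, $\Map(P,End_0)$ is contractible. Indeed, it can be computed with a non-negatively graded cosimplicial resolution $Q^\bullet$ of $Frob$. Every morphism $Q^l\to End_0$ factors through $H_0Q^l=Frob$, and the zero complex has exactly one Frobenius structure.
\end{example}

\section{Afterword}

Theorem \ref{B} describes homotopy coherent algebras through the cells of the prop, and its assertions (2) and (3) determine $L(P)$ for every cell prop. One can also define such algebras as linear symmetric monoidal $\infty$-functors out of $P$ or, for coalgebras over an operad, as in \cite{PRY}. We have not compared these definitions with ours. By Theorem \ref{B}, a natural comparison functor will be an equivalence as soon as its target also satisfies (2) and it is an equivalence on free props. That is a question about the $\infty$-categorical definitions, in which strict algebras no longer play a role.

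Theorem \ref{C} is a criterion on sets of profiles. An individual prop which is not polarized may still satisfy the conclusion of (c), and we do not classify these props. For every cofibrant dg prop in characteristic zero, the space $\diag\N w(\E^c)^{P^\bullet}$ of Theorem \ref{fib} is a homotopy invariant substitute for the classifying space.

\begin{thebibliography}{HLV}

\bibitem[BK]{BK} C. Barwick, D. M. Kan, \emph{Partial model categories and their simplicial nerves}, arXiv:1102.2512.

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DK]{DK} W. G. Dwyer, D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980), 427--440.

\bibitem[Fre]{Fre} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010), 79--160.

\bibitem[Hir]{Hir} P. S. Hirschhorn, \emph{Model categories and their localizations}, American Mathematical Society, 2003.

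\bibitem[HLV]{HLV} E. Hoffbeck, J. Leray, B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem[JY]{JY} M. W. Johnson, D. Yau, \emph{On homotopy invariance for algebras over colored PROPs}, arXiv:0906.0015.

\bibitem[MG]{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019), 3217--3260.

\bibitem[PS]{PS} D. Pavlov, J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018), 559--601.

\bibitem[PRY]{PRY} D. Petersen, V. Roca i Lucio, S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Rez]{Rez} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem[Seg]{Seg} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Spi]{Spi} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.

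\bibitem[WY]{WY} D. White, D. Yau, \emph{Bousfield localization and algebras over colored operads}, arXiv:1503.06720.

\bibitem[Y1]{Y1} S. Yalin, \emph{Classifying spaces of algebras over a prop}, arXiv:1207.2964.

\bibitem[Y2]{Y2} S. Yalin, \emph{Simplicial localization of homotopy algebras over a prop}, arXiv:1307.4840.

\bibitem[Y3]{Y3} S. Yalin, \emph{Function spaces and classifying spaces of algebras over a prop}, arXiv:1502.01652.

\bibitem[YJ]{YJ} D. Yau, M. W. Johnson, \emph{A foundation for PROPs, algebras, and modules}, American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
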